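\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}

\newcommand{\cA}{\mathcal{A}}\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}\newcommand{\cI}{\mathcal{I}}
\newcommand{\cM}{\mathcal{M}}\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\FP}{\operatorname{FPdim}}
\newcommand{\Rep}{\operatorname{Rep}}
\newcommand{\rev}{\mathrm{rev}}\newcommand{\loc}{\mathrm{loc}}
\newcommand{\lact}{\triangleright}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{introtheorem}{Theorem}
\newtheorem{introcorollary}[introtheorem]{Corollary}
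\renewcommand{\theintrotheorem}{\Alph{introtheorem}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Commutative algebras in Deligne products]{Commutative algebras in Deligne products and mirror equivalences without semisimplicity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\cC$ be a finite braided tensor category over an algebraically closed field of any characteristic. Let $\cD$ be a locally finite braided monoidal category with simple unit and right exact tensor product. We classify the simple commutative algebras in $\cC\boxtimes\cD$ in which the two tensor units are each other's commutants. They are the canonical algebras of braid-reversing embeddings of tensor subcategories of $\cC$ into $\cD$. No semisimplicity is assumed, and $\cD$ need not have duals: rigidity of the relevant objects is part of the conclusion. This is a mirror equivalence theorem for logarithmic cosets of finite length.

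We deduce a Goursat lemma, which describes all simple commutative algebras in the Deligne product of two finite braided tensor categories. For fusion categories this is a theorem of Davydov, Nikshych and Ostrik. In particular, every Lagrangian algebra in a product of two non-degenerate categories comes from an equivalence between categories of local modules, and its class is determined by their Cartan matrix.

For two infinite tensor categories we prove the mirror equivalence for exact algebras of finite length, and show by an example that it fails in infinite length.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Commutative algebras in braided tensor categories describe extensions of vertex operator algebras \cite{HKL,CKM1}. Algebras in a Deligne product $\cC\boxtimes\cD$ arise in two basic situations. The first is the coset construction, in which a vertex operator algebra extends the tensor product of two commuting subalgebras. The second is full conformal field theory, in which the bulk fields extend the product of the left and right chiral algebras. In rational theories, such an extension is expected to consist of an extension of each factor, followed by a pairing of their representations \cite{MS,DV}.

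In logarithmic theories the representation categories are not semisimple, and the extension does not split into a direct sum of external products of simple objects. In this paper, we show that the same structure theorem nevertheless holds.

\subsection{The semisimple case}

For braided fusion categories $\cC$ and $\cD$ in characteristic zero, connected commutative separable algebras in $\cC\boxtimes\cD$ were classified in \cite[Thm.\,3.6]{DNO}; see also the earlier work \cite{FFRS} on cosets. The main case is that of an algebra $A$ which meets $\cC\boxtimes\one$ and $\one\boxtimes\cD$ only in the unit. Then
\begin{equation}\label{eq:ss}
A\cong\bigoplus_X X^*\boxtimes\varphi(X),
\end{equation}
where $X$ runs through the simple objects of a subcategory of $\cC$, and $\varphi$ is a braid-reversing equivalence onto a subcategory of $\cD$. Such a \emph{mirror equivalence} underlies the mirror extensions of \cite{Xu,Lin}. It was extended to semisimple rigid categories with infinitely many simple objects in \cite{CKM2}. McRae \cite{McR1} then removed the rigidity assumption on one side, which is important because rigidity is often the hardest property to check for a coset.

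All of these results assume that $A$ is a semisimple object, and their proofs start from its decomposition. This leaves open what happens for non-semisimple $A$. The question is not vacuous: the basic bulk algebra of a finite logarithmic theory has the Cartan matrix as its matrix of multiplicities \cite{FSS}, and is never semisimple. Commutative algebras in non-semisimple finite categories have recently become accessible through \cite{SY1,CSZ}, but to our knowledge neither the classification nor the mirror equivalence has been established for them.

\subsection{Mirror equivalences}

A \emph{mirror embedding} of a braided tensor category $\cE$ into $\cD$ is an exact, fully faithful, monoidal functor $\varphi\colon\cE\to\cD$ which reverses the braiding and whose image is closed under subquotients. If $\cE$ is a finite tensor subcategory of $\cC$, then $\varphi$ determines a canonical algebra $A(\cE,\varphi)$ in $\cC\boxtimes\cD$, which replaces \eqref{eq:ss}. We say that an algebra has \emph{trivial commutants} if its largest subobjects in $\cC\boxtimes\one$ and in $\one\boxtimes\cD$ are both the unit.

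\begin{introtheorem}[See Thm.\,\ref{thm:mirror}]\label{thm:A}
Let $\cC$ be a finite braided tensor category, and let $\cD$ be a locally finite braided monoidal category with simple unit and right exact tensor product. Then $(\cE,\varphi)\mapsto A(\cE,\varphi)$ is a bijection between
\begin{enumerate}
\item[(i)] pairs consisting of a tensor subcategory $\cE\subseteq\cC$ and an isomorphism class of mirror embeddings $\varphi\colon\cE\to\cD$, and
\item[(ii)] isomorphism classes of simple commutative algebras in $\cC\boxtimes\cD$ with trivial commutants.
\end{enumerate}
\end{introtheorem}

In particular, the multiplicity spaces of such an algebra are rigid objects of $\cD$, although $\cD$ is not assumed to have duals of any kind. Corollary \ref{cor:voa} states this for cosets of vertex operator algebras.

The proof has three steps. First, the theorem of \cite{CSZ} on exact algebras shows that submodules of the free modules $(X\boxtimes\one)\otimes A$ are again of this form. Second, a count of Frobenius--Perron dimensions shows that those which are generated from the $\cD$-side form a tensor subcategory $\cE$. Third, a descent argument identifies the category of $A$-modules in $\cE\boxtimes\cD$ with $\cD$. The last step is modeled on Hopf--Galois theory for finite-dimensional Hopf algebras, where a surjective Galois map is automatically bijective \cite{KT}.

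\subsection{A Goursat lemma}

Goursat's lemma describes the subgroups of a product of two groups. Its analogue for commutative algebras follows from Theorem \ref{thm:A} by passing to local modules, as in \cite{DNO}.

\begin{introtheorem}[See Thm.\,\ref{thm:goursat}]
Let $\cC$ and $\cD$ be finite braided tensor categories. Simple commutative algebras in $\cC\boxtimes\cD$ are classified by the following data: simple commutative algebras $A_1$ in $\cC$ and $A_2$ in $\cD$, a tensor subcategory $\cE\subseteq\cC^{\loc}_{A_1}$, and a mirror embedding $\varphi\colon\cE\to\cD^{\loc}_{A_2}$.
\end{introtheorem}

\begin{introcorollary}[See Cor.\,\ref{cor:lagr}]
If $\cC$ and $\cD$ are non-degenerate, then Lagrangian algebras in $\cC\boxtimes\cD^{\rev}$ are classified by simple commutative algebras $A_1$, $A_2$ together with a braided equivalence $\varphi\colon\cC^{\loc}_{A_1}\to\cD^{\loc}_{A_2}$. The class of the corresponding algebra is
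\[
\sum_{i,j}\,[P_j^*:S_i]\;[S_i\boxtimes\varphi(S_j)],
\]
where the $S_i$ are the simple local $A_1$-modules and the $P_i$ are their projective covers in $\cC^{\loc}_{A_1}$.
\end{introcorollary}

This is the non-semisimple form of the principle of \cite{MS,DV}. The permutation matrix of the rational case is replaced by a Cartan matrix with permuted rows and columns.

\subsection{Infinite tensor categories}

We can drop the finiteness of $\cC$ if the $A$-modules are known to have duals. Finiteness of $\cE$ then becomes part of the conclusion.

\begin{introtheorem}[See Thm.\,\ref{thm:infinite}]
Let $\cC$ and $\cD$ be arbitrary braided tensor categories. Let $A$ be a commutative algebra in $\cC\boxtimes\cD$ with trivial commutants whose category of modules is rigid. Then $A\cong A(\cE,\varphi)$ for a finite tensor subcategory $\cE\subseteq\cC$ and a mirror embedding $\varphi$.
\end{introtheorem}

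All of our algebras have finite length, whereas the semisimple results of \cite{CKM2,McR1} allow infinite direct sums. Example \ref{ex:borel} shows that without semisimplicity the mirror equivalence is false in infinite length. In that example both categories are infinite. We do not decide whether it can fail when one of them is finite.

\subsection{Summary of content}

Section \ref{sec:prelim} collects the background that we need and constructs canonical algebras. Theorem \ref{thm:A} is proved in Section \ref{sec:mirror}. Section \ref{sec:goursat} treats the Goursat lemma and Lagrangian algebras, and Section \ref{sec:infinite} treats infinite tensor categories. The application to cosets is in Section \ref{sec:voa}.

\subsection{Conventions}

The field $\Bbbk$ is algebraically closed, of any characteristic. Categories are essentially small, $\Bbbk$-linear, abelian and \emph{locally finite}, i.e.\ objects have finite length and morphism spaces have finite dimension. Such a category is \emph{finite} if it has a projective generator. In a monoidal category, we always assume that $\otimes$ is bilinear and right exact in each variable, and that $\one$ is simple. A \emph{tensor category} is a rigid monoidal category in this sense. We follow \cite{EGNO} for duals and Frobenius--Perron dimensions. We write $c$ for braidings and $\cC^{\rev}$ for $\cC$ with the inverse braiding.

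A full subcategory is \emph{closed} if it is stable under finite direct sums and subquotients. Every object has a largest subobject and a largest quotient in a given closed subcategory. A closed subcategory of a finite category is finite. A \emph{tensor subcategory} is a closed subcategory which contains $\one$ and is stable under tensor products and duals. An algebra is \emph{simple} if it is non-zero and has no proper non-zero two-sided ideals.

\section{Deligne products and commutative algebras}\label{sec:prelim}

In this section, $\cC$ is a braided tensor category, $\cD$ is a braided monoidal category, and $\cB=\cC\boxtimes\cD$. Sections \ref{sec:deligne}--\ref{sec:exact} fix notation and recall known results. Section \ref{sec:gen} contains a lemma on tensor subcategories, and Section \ref{sec:can} defines the algebras $A(\cE,\varphi)$.

\subsection{Deligne products}\label{sec:deligne}

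We use the description of $\cC\boxtimes\cD$ by comodules over a tensor product of coalgebras, see \cite{Del} and \cite[Sec.\,1.11]{EGNO}. It has the following consequences. Every object lies in $\cC'\boxtimes\cD'$ for some finite closed subcategories $\cC'$ and $\cD'$, and is therefore the cokernel of a morphism between objects of the form $X\boxtimes Y$. Products of closed subcategories are closed, and
\[
(\cC'\boxtimes\cD)\cap(\cC\boxtimes\cD')=\cC'\boxtimes\cD'.
\]
If $\cD'$ is finite, then $\cC\boxtimes\cD'$ is the category of objects of $\cC$ equipped with an action of a certain finite-dimensional algebra. In particular, the action $X\lact M:=(X\boxtimes\one)\otimes M$ of $\cC$ on $\cB$ preserves $\cC\boxtimes\cD'$ and is exact in both variables.

The functors $X\mapsto X\boxtimes\one$ and $Y\mapsto\one\boxtimes Y$ identify $\cC$ and $\cD$ with closed subcategories of $\cB$. We denote their right adjoints, which take largest subobjects, by $\Gamma_\cC$ and $\Gamma_\cD$. By rigidity of $\cC$,
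\begin{equation}\label{eq:proj}
\Gamma_\cC(X\lact M)\cong X\otimes\Gamma_\cC(M).
\end{equation}
As $\cD$ may lack duals, we only have the following substitute for $\Gamma_\cD$.

\begin{lemma}\label{lem:projective}
Assume that $\cC$ is finite, and let $P\in\cC$ be projective. Then the functor $M\mapsto\Gamma_\cD(P\lact M)$ is exact, and the canonical morphism
\[
\Gamma_\cD(P\lact M)\otimes Y\longrightarrow\Gamma_\cD\big((P\lact M)\otimes(\one\boxtimes Y)\big)
\]
is invertible for all $M\in\cB$ and $Y\in\cD$.
\end{lemma}

\begin{proof}
Write $\cC$ as the category of modules over a finite-dimensional algebra $\Lambda$. Then $\cB$ is the category of $\Lambda$-modules in $\cD$, and $\Gamma_\cD(P\lact M)\cong\Hom_\Lambda(P^*,M)$. This is exact in $M$ since $P^*$ is projective. Hence both sides of the displayed morphism are right exact in $M$. For $M=X\boxtimes Y'$ the morphism is the identity of $\Hom(\one,P\otimes X)\otimes(Y'\otimes Y)$. The general case follows by taking cokernels.
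\end{proof}

\subsection{Modules over commutative algebras}

Let $A$ be a simple commutative algebra in $\cB$. We regard a right $A$-module $M$ as a bimodule using $c_{M,A}^{-1}\colon A\otimes M\to M\otimes A$. Right $A$-modules then form a monoidal category $\cB_A$ under $\otimes_A$, whose unit $A$ is simple. The free module functor $F(W)=W\otimes A$ is monoidal and right exact. The hexagon axiom gives, for every morphism of $A$-modules $g\colon F(W')\to F(W'')$,
\begin{equation}\label{eq:central}
F(c_{W,W''})\circ(\id_{F(W)}\otimes_A g)=(g\otimes_A\id_{F(W)})\circ F(c_{W,W'}).
\end{equation}
We write
\[
F_\cC(X)=F(X\boxtimes\one),\qquad F_\cD(Y)=F(\one\boxtimes Y).
\]
The functor $F_\cC$ is exact. The functor $F_\cD$ is right exact, and its right adjoint is $\Gamma_\cD$ applied to underlying objects.

\begin{definition}
The \emph{commutants} of $A$ are the commutative algebras $\Gamma_\cC(A)$ in $\cC$ and $\Gamma_\cD(A)$ in $\cD$. They are \emph{trivial} if their unit morphisms are invertible.
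\end{definition}

If $\Gamma_\cC(A)$ is trivial, then $F_\cC$ is fully faithful, because \eqref{eq:proj} gives
\[
\Hom_A(F_\cC X,F_\cC X')\cong\Hom(X,X'\otimes\Gamma_\cC(A)).
\]

\begin{lemma}\label{lem:finite}
Let $\cM\subseteq\cB_A$ be a closed subcategory whose underlying objects lie in a finite closed subcategory $\cB'\subseteq\cB$. Then $\cM$ is finite.
\end{lemma}

\begin{proof}
Let $Q$ be a projective generator of $\cB'$. The functor $\Hom_\cB(Q,-)$ is exact and faithful on $\cM$. It is represented by the largest quotient of $F(Q)$ in $\cM$.
\end{proof}

\subsection{Exact algebras and local modules}\label{sec:exact}

Let $\cT$ be a finite tensor category. Every finite left $\cT$-module category is equivalent to $\cT_B$ for an algebra $B$ in $\cT$ \cite[Thm.\,2.18]{DSS}. The algebra $B$ is \emph{exact} if $P\otimes M$ is projective in $\cT_B$ for every projective $P\in\cT$ and every $M\in\cT_B$. In this case, projective objects of $\cT_B$ are injective \cite[Cor.\,7.6.4]{EGNO}. We use the following two results.

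\begin{theorem}[{\cite{CSZ}}]\label{thm:CSZ}
For an algebra in a finite tensor category, the following are equivalent: it is exact; it has no non-zero nilpotent ideal; it is a finite product of simple algebras.
\end{theorem}

Thus a commutative algebra $B$ in a finite braided tensor category is simple if and only if it is exact and $\Hom(\one,B)=\Bbbk$. A $B$-module is \emph{local} if its action is unchanged by precomposition with the double braiding \cite{Par}.

\begin{theorem}[{\cite[Sec.\,5]{SY1}}]\label{thm:SY}
Let $B$ be a simple commutative algebra in a finite braided tensor category $\cT$. Then $\cT_B$ is a finite tensor category, and the local modules form a braided tensor subcategory $\cT_B^{\loc}$. If $\cT$ is non-degenerate, then $\FP(\cT_B^{\loc})=\FP(\cT)/\FP(B)^2$.
\end{theorem}

\subsection{Generating tensor subcategories without duals}\label{sec:gen}

A sub-bialgebra of a finite-dimensional Hopf algebra is a Hopf subalgebra. We need a categorical form of this classical fact. We prove it by counting with the regular object, in the manner of \cite{EO}.

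\begin{lemma}\label{lem:gen}
Let $\cT$ be a finite tensor category. Let $\cI$ be a class of objects which contains $\one$ and is stable under $\oplus$ and $\otimes$. Then the subquotients of objects of $\cI$ form a tensor subcategory $\cS$. Moreover, every object of $\cS$ is a subobject of an object of $\cI$, and also a quotient of an object of $\cI$.
\end{lemma}

\begin{proof}
The subcategory $\cS$ is closed and stable under $\otimes$. Let $S_i$ be its simple objects, let $P_i$ be their projective covers in $\cS$, and put $d_i=\FP(S_i)$. Write $\pi(M)$ for the largest quotient of $M$ in $\cS$. For $X,N\in\cS$ we have
\[
\Hom(\pi(X^*\otimes P_i),N)\cong\Hom(P_i,X\otimes N),
\]
which is exact in $N$. Hence $\pi(X^*\otimes P_i)$ is projective in $\cS$, and contains $P_j$ as a summand $[X\otimes S_j:S_i]$ times. It follows that
\[
\sum_i d_i\FP\pi(X^*\otimes P_i)=\FP(X)\sum_j d_j\FP(P_j)=\sum_i d_i\FP(X^*\otimes P_i).
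\]
Therefore $\pi(X^*\otimes P_i)=X^*\otimes P_i$ for all $i$. One of these objects surjects onto $X^*$, so $X^*\in\cS$. The same argument with $P_i\otimes{}^*X$ gives ${}^*X\in\cS$.

Thus $\cS$ is a finite tensor category, and its projective and injective objects coincide \cite[Prop.\,6.1.3]{EGNO}. A subquotient which is both projective and injective is a direct summand. So every projective object of $\cS$ is a summand of an object of $\cI$. Every object of $\cS$ is both a subobject and a quotient of projective ones, which proves the last claim.
\end{proof}

\subsection{Canonical algebras}\label{sec:can}

Let $\cE$ be a finite braided tensor category. Consider the surjective tensor functor
\[
\omega\colon\cE\boxtimes\cE^{\rev}\to\cE,\qquad X\boxtimes X'\mapsto X\otimes X'.
\]
Its monoidal structure $X\otimes X'\otimes Z\otimes Z'\to X\otimes Z\otimes X'\otimes Z'$ is given by $c_{Z,X'}^{-1}$. The lax monoidal functor $W\mapsto\Hom(\omega(W),\one)$ is represented by an algebra $A_\cE$. This algebra is commutative because $\omega$ lifts to a braided functor to the Drinfeld center, cf.\ \cite[Lem.\,3.5]{DMNO}. Moreover, there is a monoidal equivalence
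\begin{equation}\label{eq:BN}
(\cE\boxtimes\cE^{\rev})_{A_\cE}\simeq\cE
\end{equation}
which takes the free module functor to $\omega$ \cite[Prop.\,6.1]{BN}.

\begin{definition}
A \emph{mirror embedding} of $\cE$ into $\cD$ is an exact, fully faithful, braided monoidal functor $\varphi\colon\cE^{\rev}\to\cD$ with closed essential image. Two mirror embeddings are \emph{isomorphic} if they are isomorphic as monoidal functors. If $\cE$ is a tensor subcategory of $\cC$, the \emph{canonical algebra} of $\varphi$ is
\[
A(\cE,\varphi):=(\id\boxtimes\varphi)(A_\cE)\in\cC\boxtimes\cD.
\]
\end{definition}

\begin{lemma}\label{lem:can}
The algebra $A=A(\cE,\varphi)$ is simple and commutative and has trivial commutants. There is an isomorphism of monoidal functors $F_\cC|_\cE\cong F_\cD\circ\varphi$. If $S_i$ are the simple objects of $\cE$ and $P_i$ are their projective covers in $\cE$, then
\begin{equation}\label{eq:class}
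[A]=\sum_{i,j}[P_j^*:S_i]\,[S_i\boxtimes\varphi(S_j)]
\end{equation}
in the Grothendieck group.
\end{lemma}

\begin{proof}
The functor $\id\boxtimes\varphi$ is a braided equivalence onto a closed subcategory, so we may compute subobjects of $A$ in $\cE\boxtimes\cE^{\rev}$. By \eqref{eq:BN}, $A_\cE$ is a simple module over itself. For $X\in\cE$, the restrictions $\omega(X\boxtimes\one)$ and $\omega(\one\boxtimes X)$ are both $X$, monoidally. This gives the isomorphism of functors. It also gives
\[
\Hom(X\boxtimes\one,A_\cE)=\Hom(X,\one)=\Hom(\one\boxtimes X,A_\cE),
\]
so the commutants are trivial. Finally, the multiplicity of $S_i\boxtimes S_j$ in $A_\cE$ is $\dim\Hom(P_i\otimes P_j,\one)=[P_j^*:S_i]$.
\end{proof}

\begin{remark}
The socle of $A_\cE$ is $\bigoplus_i S_i^*\boxtimes S_i$. By \eqref{eq:class}, the object $A(\cE,\varphi)$ is therefore semisimple if and only if $\cE$ is, and in that case we recover \eqref{eq:ss}.
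\end{remark}

\section{Mirror equivalences}\label{sec:mirror}

Throughout this section, $\cC$ is a finite braided tensor category, $\cD$ is a braided monoidal category, and $A$ is a simple commutative algebra in $\cB=\cC\boxtimes\cD$ with trivial commutants. Sections \ref{sec:sub}--\ref{sec:descent} carry out the three steps described in the introduction. They are combined in Section \ref{sec:class}.

\subsection{Submodules of free modules}\label{sec:sub}

\begin{proposition}\label{prop:closed}
The essential image of $F_\cC\colon\cC\to\cB_A$ is closed.
\end{proposition}

\begin{proof}
Let $\cM\subseteq\cB_A$ consist of all subquotients of the modules $F_\cC(X)=X\lact A$. It is a $\cC$-module subcategory. Choose a finite closed subcategory $\cD'$ with $A\in\cC\boxtimes\cD'$. All objects of $\cM$ lie in $\cC\boxtimes\cD'$, so $\cM$ is finite by Lemma \ref{lem:finite}. Write $\cM\simeq\cC_B$ for an algebra $B$ in $\cC$, and let $S$ be the simple $B$-module corresponding to $A$.

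Let $J$ be a nilpotent ideal of $B$. The submodule $SJ$ cannot equal $S$, so it is zero. Then $J$ annihilates $X\otimes S$ for all $X\in\cC$, and hence all subquotients of these modules. These include $B$ itself, so $J=0$. By Theorem \ref{thm:CSZ}, the algebra $B$ is exact.

Consequently, a projective object of $\cM$ is also injective. Being a subquotient of some $F_\cC(X)$, it is a direct summand of $F_\cC(X)$. Thus every $M\in\cM$ is the cokernel of a morphism $F_\cC(X')\to F_\cC(X)$. As $F_\cC$ is full and exact, $M$ lies in its essential image.
\end{proof}

\subsection{The support of the algebra}

The next lemma does not use finiteness of $\cC$. We will apply it again in Section \ref{sec:infinite}.

\begin{lemma}\label{lem:support}
Let $\cE\subseteq\cC$ be a tensor subcategory. Assume that the image of every morphism $F_\cD(Y)\to F_\cC(X)$ is isomorphic to $F_\cC(Z)$ for some $Z\in\cE$. Then $A\in\cE\boxtimes\cD$.
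\end{lemma}

\begin{proof}
Choose an epimorphism $p\colon X\boxtimes Y\to A$. By adjunction and duality,
\begin{equation}\label{eq:adj}
\Hom(X\boxtimes Y,A)\cong\Hom_A(F_\cC X\otimes_AF_\cD Y,A)\cong\Hom_A(F_\cD Y,F_\cC({}^*X)),
\end{equation}
naturally in $X$ and $Y$. Since $F_\cC$ is full, the morphism corresponding to $p$ factors through $F_\cC(j)$ for some $j\colon Z\to{}^*X$ with $Z\in\cE$. By naturality, $p$ factors through $j^*\boxtimes\id_Y$. So $A$ is a quotient of $Z^*\boxtimes Y$.
\end{proof}

\begin{definition}
The \emph{support} $\cE(A)$ of $A$ is the full subcategory of those $X\in\cC$ for which $F_\cC(X)$ is a quotient of $F_\cD(Y)$ for some $Y\in\cD$.
\end{definition}

\begin{proposition}\label{prop:support}
The support $\cE(A)$ is a tensor subcategory of $\cC$. It is the smallest tensor subcategory $\cE$ such that $A\in\cE\boxtimes\cD$.
\end{proposition}

\begin{proof}
The class $\cE(A)$ contains $\one$ and is stable under direct sums and quotients. It is stable under tensor products because $\otimes_A$ is right exact. By Lemma \ref{lem:gen}, its subquotients form a tensor subcategory, all of whose objects are quotients of objects of $\cE(A)$. So this tensor subcategory is $\cE(A)$ itself.

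By Proposition \ref{prop:closed}, the image of a morphism $F_\cD(Y)\to F_\cC(X)$ has the form $F_\cC(Z)$, and $Z\in\cE(A)$ by definition. Lemma \ref{lem:support} gives $A\in\cE(A)\boxtimes\cD$.

Conversely, suppose that $A\in\cE\boxtimes\cD$, and let $X\in\cE(A)$. Every $F_\cD(Y)$ lies in $\cE\boxtimes\cD$, hence so does $F_\cC(X)$. The latter contains $X\boxtimes\one$, so $X\in\cE$.
\end{proof}

\subsection{Descent}\label{sec:descent}

\begin{proposition}\label{prop:descent}
Let $\cE=\cE(A)$. Then $F_\cD\colon\cD\to(\cE\boxtimes\cD)_A$ is a monoidal equivalence.
\end{proposition}

\begin{proof}
We may replace $\cC$ by $\cE$, so that every $F_\cC(X)$ is a quotient of some $F_\cD(Y)$. Every $A$-module is a quotient of some $F_\cC(X)\otimes_AF_\cD(Y)$, hence of some $F_\cD(Y')$. Denote by $R\colon\cB_A\to\cD$ the right adjoint of $F_\cD$. It follows that the counit $F_\cD R(M)\to M$ is an epimorphism for all $M$. In particular, $R(M)=0$ implies $M=0$. Recall also that $R$ is lax monoidal and that $R(A)=\one$.

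\emph{Step 1: $R$ is exact.} Let $\varepsilon\colon P\to\one$ be the projective cover in $\cC$. The composite
\[
F_\cD RF_\cC(P)\longrightarrow F_\cC(P)\xrightarrow{F_\cC(\varepsilon)}A
\]
is an epimorphism, so it is non-zero. By naturality of the counit, $t:=RF_\cC(\varepsilon)\colon RF_\cC(P)\to\one$ is non-zero. As $\one$ is simple in $\cD$, the morphism $t$ is an epimorphism. For any $A$-module $M$, the composite
\[
RF_\cC(P)\otimes R(M)\longrightarrow R(P\lact M)\xrightarrow{R(\varepsilon\lact M)}R(M)
\]
equals $t\otimes\id$, which is an epimorphism by right exactness. Thus $R$ is a quotient of the functor $R(P\lact-)$, which is exact by Lemma \ref{lem:projective}. So $R$ preserves epimorphisms. Being a right adjoint, it is exact.

\emph{Step 2: the unit is invertible.} For $Y\in\cD$, consider the canonical morphism
\[
RF_\cC(X)\otimes Y\longrightarrow R\big(F_\cC(X)\otimes_AF_\cD(Y)\big),
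\]
which is natural in $X\in\cC$. By Step 1, both sides are right exact in $X$. For projective $X$ the morphism is invertible by Lemma \ref{lem:projective}, applied with $M=A$. Hence it is invertible for all $X$. For $X=\one$ it is the unit $Y\to RF_\cD(Y)$.

\emph{Step 3: the counit is invertible.} By Step 2 and a triangle identity, $R$ takes the counit to an isomorphism. The functor $R$ is exact and kills no non-zero object, so it reflects isomorphisms.
\end{proof}

\subsection{The classification}\label{sec:class}

\begin{theorem}\label{thm:mirror}
Let $\cC$ be a finite braided tensor category and let $\cD$ be a braided monoidal category. The assignment $(\cE,\varphi)\mapsto A(\cE,\varphi)$ is a bijection from pairs consisting of a tensor subcategory $\cE\subseteq\cC$ and an isomorphism class of mirror embeddings of $\cE$ into $\cD$, to isomorphism classes of simple commutative algebras in $\cC\boxtimes\cD$ with trivial commutants. Its inverse is given by
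\[
\cE=\cE(A),\qquad\varphi(X)=\Gamma_\cD(X\lact A).
\]
\end{theorem}

\begin{proof}
Let $A$ be such an algebra, and define $\cE$ and $\varphi$ by the displayed formulas. By Proposition \ref{prop:descent}, $\varphi$ is the composite of $F_\cC|_\cE$ with a quasi-inverse of $F_\cD$. So it is monoidal, and there is a monoidal isomorphism $\eta\colon F_\cC|_\cE\to F_\cD\circ\varphi$. It is exact and fully faithful because $F_\cC$ is, and its image is closed by Proposition \ref{prop:closed}.

We check that $\varphi$ reverses the braiding. Let $X,X'\in\cE$ and put $\tau=F(c_{X\boxtimes\one,\one\boxtimes\varphi X'})$. The two factors of $\cC\boxtimes\cD$ centralize each other, so $\tau^{-1}=F(c_{\one\boxtimes\varphi X',X\boxtimes\one})$. Apply \eqref{eq:central} first with $W=X\boxtimes\one$ and $g=\eta_{X'}$, and then with $W=\one\boxtimes\varphi X'$ and $g=\eta_X$. This gives
\begin{align}
\tau\circ(\id\otimes_A\eta_{X'})&=(\eta_{X'}\otimes_A\id)\circ F_\cC(c_{X,X'}),\label{eq:br1}\\
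F_\cD(c_{\varphi X',\varphi X})\circ(\id\otimes_A\eta_X)&=(\eta_X\otimes_A\id)\circ\tau^{-1}.\label{eq:br2}
\end{align}
Combining the two equations, we obtain
\[
F_\cD(c_{\varphi X',\varphi X})\circ(\eta_{X'}\otimes_A\eta_X)\circ F_\cC(c_{X,X'})=\eta_X\otimes_A\eta_{X'}.
\]
As $\eta$ is monoidal and $F_\cD$ is faithful, $\varphi$ takes $c_{X,X'}$ to $c_{\varphi X',\varphi X}^{-1}$. Thus $\varphi$ is a mirror embedding.

Next we identify $A$. Choose an epimorphism $p\colon X\boxtimes Y\to A$ with $X\in\cE$. Under \eqref{eq:adj} and $\eta$, it corresponds to a morphism $F_\cD(Y)\to F_\cD(\varphi({}^*X))$. This morphism is $F_\cD(g)$ for some $g$ in $\cD$. So $p$ factors through $X\boxtimes\varphi({}^*X)$, and $A$ lies in the essential image of $\id\boxtimes\varphi$.

The morphisms $\id\otimes_A\eta_{X'}$ define an isomorphism of right exact functors
\[
F_\cC\circ\omega\cong F\circ(\id\boxtimes\varphi)
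\]
on $\cE\boxtimes\cE^{\rev}$, which is monoidal by \eqref{eq:br1}. Since $F_\cC$ is fully faithful, we obtain isomorphisms of lax monoidal functors
\[
\Hom(\omega(W),\one)\cong\Hom_A\big(F((\id\boxtimes\varphi)W),A\big)\cong\Hom((\id\boxtimes\varphi)W,A).
\]
By the Yoneda lemma, $A\cong A(\cE,\varphi)$ as algebras.

Conversely, start with a pair $(\cE,\varphi)$ and let $A=A(\cE,\varphi)$. By Lemma \ref{lem:can}, $A$ is simple with trivial commutants, and $F_\cC|_\cE\cong F_\cD\circ\varphi$ monoidally. This isomorphism shows that $\cE\subseteq\cE(A)$, and Proposition \ref{prop:support} gives the opposite inclusion. Since $F_\cD$ is fully faithful, the same isomorphism determines $\varphi$ up to monoidal isomorphism.
\end{proof}

\section{The Goursat lemma and Lagrangian algebras}\label{sec:goursat}

In this section, $\cC$ and $\cD$ are both finite braided tensor categories. We reduce the classification of all simple commutative algebras in $\cC\boxtimes\cD$ to Theorem \ref{thm:mirror}, following the strategy of \cite[Sec.\,3]{DNO}.

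\subsection{Reduction to trivial commutants}

\begin{lemma}\label{lem:commutants}
The commutants of a simple commutative algebra $A$ in $\cC\boxtimes\cD$ are simple.
\end{lemma}

\begin{proof}
If $J$ is a nilpotent ideal of $\Gamma_\cC(A)$, then $(J\boxtimes\one)A$ is a nilpotent ideal of $A$, so $J=0$. By Theorem \ref{thm:CSZ}, $\Gamma_\cC(A)$ is a product of simple algebras. There is only one factor, because $\Hom(\one,\Gamma_\cC(A))=\Hom_A(A,A)=\Bbbk$. The same argument applies to $\Gamma_\cD(A)$.
\end{proof}

\begin{lemma}\label{lem:local}
Let $A_1\in\cC$ and $A_2\in\cD$ be simple commutative algebras, and put $A_0=A_1\boxtimes A_2$. Then there is a braided equivalence $(\cC\boxtimes\cD)^{\loc}_{A_0}\simeq\cC^{\loc}_{A_1}\boxtimes\cD^{\loc}_{A_2}$.
\end{lemma}

\begin{proof}
The monad of $A_0$ is the Deligne product of the exact monads of $A_1$ and $A_2$. Hence $(\cC\boxtimes\cD)_{A_0}\simeq\cC_{A_1}\boxtimes\cD_{A_2}$, compatibly with tensor products. The algebra $A_0$ is generated by $A_1\boxtimes\one$ and $\one\boxtimes A_2$, so a module is local if and only if it is local over both subalgebras.

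View an object of $\cC_{A_1}\boxtimes\cD_{A_2}$ as an object of $\cC_{A_1}$ with an action of a finite-dimensional algebra. It is local over $A_1\boxtimes\one$ precisely when this underlying object is local, that is, when it lies in $\cC^{\loc}_{A_1}\boxtimes\cD_{A_2}$. We argue symmetrically for $A_2$ and intersect the two subcategories. On both sides, the braiding is induced from $\cC\boxtimes\cD$.
\end{proof}

\begin{definition}
A \emph{Goursat datum} $(A_1,A_2,\cE,\varphi)$ consists of simple commutative algebras $A_1\in\cC$ and $A_2\in\cD$, a tensor subcategory $\cE\subseteq\cC^{\loc}_{A_1}$, and a mirror embedding $\varphi$ of $\cE$ into $\cD^{\loc}_{A_2}$. Two data are \emph{equivalent} if there are algebra isomorphisms $A_i\cong A_i'$ which transport $\cE$ to $\cE'$ and $\varphi$ to an embedding isomorphic to $\varphi'$.
\end{definition}

\begin{theorem}\label{thm:goursat}
Isomorphism classes of simple commutative algebras in $\cC\boxtimes\cD$ are in bijection with equivalence classes of Goursat data. The algebra $A$ corresponding to $(A_1,A_2,\cE,\varphi)$ is the canonical algebra $A(\cE,\varphi)$ in $\cC^{\loc}_{A_1}\boxtimes\cD^{\loc}_{A_2}$, regarded as an algebra in $\cC\boxtimes\cD$. Its commutants are $A_1$ and $A_2$, and
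\begin{equation}\label{eq:dim}
\FP(A)=\FP(A_1)\FP(A_2)\FP(\cE).
\end{equation}
\end{theorem}

\begin{proof}
Fix simple commutative algebras $A_1$ and $A_2$, and put $A_0=A_1\boxtimes A_2$. A commutative algebra in $(\cC\boxtimes\cD)^{\loc}_{A_0}$ is the same as a commutative algebra $A$ in $\cC\boxtimes\cD$ together with an algebra morphism $A_0\to A$, see \cite{Par} and \cite[Sec.\,3.6]{DMNO}. Every ideal of $A$ is an $A_0$-submodule, so simplicity has the same meaning in both categories.

The object $\Gamma_\cC(A)$ is a local $A_1$-module. For every local $A_1$-module $X$, we have
\[
\Hom_{A_0}(X\boxtimes A_2,A)\cong\Hom_{A_1\boxtimes\one}(X\boxtimes\one,A)\cong\Hom_{A_1}(X,\Gamma_\cC(A)).
\]
Hence $\Gamma_\cC(A)$ is also the first commutant of $A$ when computed in $\cC^{\loc}_{A_1}\boxtimes\cD^{\loc}_{A_2}$, and likewise for $\Gamma_\cD(A)$. So $A$ has trivial commutants there if and only if $A_1\to\Gamma_\cC(A)$ and $A_2\to\Gamma_\cD(A)$ are invertible.

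By Theorem \ref{thm:SY} and Lemma \ref{lem:local}, we may apply Theorem \ref{thm:mirror}. It shows that pairs $(\cE,\varphi)$ classify simple commutative algebras $A$ together with identifications $A_1\cong\Gamma_\cC(A)$ and $A_2\cong\Gamma_\cD(A)$. By Lemma \ref{lem:commutants}, every simple commutative algebra admits such identifications for some $A_1$ and $A_2$. Changing the identifications is precisely equivalence of Goursat data.

Finally, by \eqref{eq:class}, the dimension of $A$ in the category of local modules is
\[
\sum_j\FP(P_j)\FP(S_j)=\FP(\cE).
\]
Forgetting the action of $A_0$ multiplies dimensions by $\FP(A_0)$, see \cite[Lem.\,6.2.4]{EGNO}. This proves \eqref{eq:dim}.
\end{proof}

\subsection{Lagrangian algebras}

A simple commutative algebra $A$ in a non-degenerate finite braided tensor category $\cT$ is \emph{Lagrangian} if $\FP(A)^2=\FP(\cT)$.

\begin{corollary}\label{cor:lagr}
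Let $\cC$ and $\cD$ be non-degenerate. Isomorphism classes of Lagrangian algebras in $\cC\boxtimes\cD^{\rev}$ are in bijection with equivalence classes of triples $(A_1,A_2,\varphi)$, where $A_1\in\cC$ and $A_2\in\cD$ are simple commutative algebras and $\varphi\colon\cC^{\loc}_{A_1}\to\cD^{\loc}_{A_2}$ is a braided equivalence. The class of the corresponding algebra is given by \eqref{eq:class} with $\cE=\cC^{\loc}_{A_1}$.
\end{corollary}

\begin{proof}
Apply Theorem \ref{thm:goursat} to $\cC$ and $\cD^{\rev}$. By \eqref{eq:dim} and Theorem \ref{thm:SY}, the algebra of a Goursat datum is Lagrangian if and only if
\[
\FP(\cE)^2=\FP(\cC^{\loc}_{A_1})\FP(\cD^{\loc}_{A_2}).
\]
A proper tensor subcategory has strictly smaller dimension \cite[Prop.\,6.3.3]{EGNO}. So this equality holds if and only if $\cE=\cC^{\loc}_{A_1}$ and $\varphi$ is an equivalence.
\end{proof}

\begin{remark}
For non-degenerate $\cC$, the Drinfeld center is $\cC\boxtimes\cC^{\rev}$. Lagrangian algebras in the center are related to indecomposable exact module categories, see \cite{DMNO} for fusion categories and \cite{SY2} for finite tensor categories. The case $\cD=\cC$ of Corollary \ref{cor:lagr} is thus the non-semisimple counterpart of the description of module categories by triples in \cite{DNO}.
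\end{remark}

\section{Infinite tensor categories}\label{sec:infinite}

We now let $\cC$ and $\cD$ be arbitrary braided tensor categories. Theorem \ref{thm:CSZ} is no longer available, so we assume rigidity of the category of modules instead. We then find a finite tensor category inside $\cB_A$, where Lemma \ref{lem:gen} applies.

\begin{theorem}\label{thm:infinite}
Let $A$ be a commutative algebra in $\cB=\cC\boxtimes\cD$ with trivial commutants such that $\cB_A$ is rigid. Then $A\cong A(\cE,\varphi)$ for a finite tensor subcategory $\cE\subseteq\cC$ and a mirror embedding $\varphi$ of $\cE$ into $\cD$.
\end{theorem}

\begin{proof}
The category $\cB_A$ is rigid and $\Hom_A(A,A)=\Bbbk$. So its unit is simple \cite[Thm.\,4.3.8]{EGNO}, that is, $A$ is a simple algebra. The subquotients of the modules $F_\cC(X)$ form a tensor subcategory of $\cB_A$, and so do the subquotients of the modules $F_\cD(Y)$. Let $\cT$ be the intersection of these two tensor subcategories.

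Choose finite closed subcategories with $A\in\cC'\boxtimes\cD'$. Every $F_\cC(X)$ lies in $\cC\boxtimes\cD'$, and every $F_\cD(Y)$ lies in $\cC'\boxtimes\cD$. Hence the objects of $\cT$ lie in $\cC'\boxtimes\cD'$. By Lemma \ref{lem:finite}, $\cT$ is a finite tensor category.

Let $\cI$ be the class of images of morphisms $F_\cD(Y)\to F_\cC(X)$. It lies in $\cT$, contains the unit, and is stable under $\oplus$ and $\otimes_A$. Let $\cS\subseteq\cT$ be the tensor subcategory provided by Lemma \ref{lem:gen}. Every $M\in\cS$ embeds in an object of $\cI$, hence in some $F_\cC(X)$. The same holds for $M^*$, so $M$ is also a quotient of some $F_\cC(X')$. Thus $M$ is the image of a morphism $F_\cC(X')\to F_\cC(X)$. As $F_\cC$ is full and exact, $M$ lies in its essential image.

It follows that $\cE:=F_\cC^{-1}(\cS)$ is a tensor subcategory of $\cC$ equivalent to $\cS$. In particular, it is finite. By Lemma \ref{lem:support}, $A\in\cE\boxtimes\cD$. Now apply Theorem \ref{thm:mirror} to $\cE$ and $\cD$.
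\end{proof}

The next example shows that the finite length of $A$ cannot be omitted, even if we allow $\cE$ to be infinite.

\begin{example}\label{ex:borel}
Let $G=\mathrm{SL}_2(\mathbb{C})$, let $B$ be a Borel subgroup, and take $\cC=\Rep G$ and $\cD=\Rep B$. The coordinate ring $A=\mathcal{O}(G)$, with $G$ acting on the left and $B$ on the right, is a commutative algebra in the ind-completion of $\cC\boxtimes\cD$. It is simple because $G\times B$ acts transitively on $G$. Its $G$-invariants are the constants. So are its $B$-invariants, because $G/B$ is projective. Hence both commutants are trivial.

The stabilizer of $1\in G$ is the diagonal copy of $B$. Taking the fiber at $1$ therefore identifies the finitely generated $A$-modules with $\Rep B$, which is rigid. Under this identification, $F_\cD$ is the identity and $F_\cC$ is restriction from $G$ to $B$.

Every simple $G$-module occurs in $A$, so a mirror embedding describing $A$ would have to be the restriction functor on all of $\Rep G$. This functor is fully faithful, but it takes the simple module $\mathbb{C}^2$ to a non-split extension of two characters. So its image is not closed.
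\end{example}

\section{Logarithmic cosets}\label{sec:voa}

We conclude by translating Theorem \ref{thm:mirror} to vertex operator algebras over $\mathbb{C}$. Let $U$ and $V$ be simple vertex operator algebras. Let $\cC$ and $\cD$ be locally finite categories of $U$-modules and $V$-modules, respectively, which are closed under subquotients and carry the vertex algebraic braided monoidal structure. We assume that $\cC\boxtimes\cD$ is realized, as a braided monoidal category, by the corresponding $U\otimes V$-modules. Sufficient conditions for this are given in \cite{McR2}.

\begin{corollary}\label{cor:voa}
Assume that $\cC$ is finite and rigid. Let $W\supseteq U\otimes V$ be a simple conformal extension which lies in $\cC\boxtimes\cD$, such that $U$ and $V$ are each other's commutants in $W$. Let $\cE$ be the tensor subcategory of $\cC$ generated by the $U$-module $W$. Then
\[
\varphi(X)=\Hom_U(X^*,W)
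\]
defines a mirror embedding of $\cE$ into $\cD$, and $W\cong A(\cE,\varphi)$. In particular, the $V$-modules $\varphi(X)$ are rigid, they are simple for simple $X\in\cE$, and they have the same fusion rules as the objects of $\cE$.
\end{corollary}

\begin{proof}
By \cite{HKL,CKM1}, $W$ is a simple commutative algebra in $\cC\boxtimes\cD$. The object $\Gamma_\cD(W)=\Hom_U(U,W)$ is the commutant of $U$ in $W$, and $\Gamma_\cC(W)$ is the commutant of $V$. So $W$ has trivial commutants. By Proposition \ref{prop:support}, $\cE$ is the support of $W$. Since $\Gamma_\cD(X\lact W)\cong\Hom_U(X^*,W)$, the claim follows from Theorem \ref{thm:mirror}.
\end{proof}

\end{document}
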